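\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\C[1]{{\mathcal #1}}
\newcommand\fk[1]{\mathfrak{#1}}
\newcommand\ovl[1]{\overline{#1}}
\newcommand\CO{{\mathcal O}}
\newcommand\bO{{\overline{\mathcal O}}}
\newcommand\bC{{\mathbb C}}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\newcommand\fg{\mathfrak g}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Composition series for classical nilpotent varieties]{Composition series and graded characters for all classical nilpotent varieties}
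\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition factors of the Brylinski model $\C B(\bO)$ for every symplectic or orthogonal nilpotent orbit $\CO$. Barbasch and Wong did this for even generic orbits, where all multiplicities are one. In general they are products of binomial coefficients. We also classify the prime ideals of $\C B(\bO)$, and give a closed formula for the graded character of the coordinate ring $R(\bO)$, whether or not $\bO$ is normal.
\end{abstract}

\maketitle

\section{Introduction}
Let $\CO$ be a nilpotent orbit of a complex symplectic or orthogonal group $G$. Brylinski \cite{Br} quantized the Kraft--Procesi construction \cite{KP} of $\bO$, and obtained an algebra $\C B(\bO)=U(\fg)/J$ with
$$\gr \C B(\bO)\cong R(\bO).$$
Barbasch and Wong embedded it in an induced module $\C B(\CO)$ with $K_c$-spectrum $R(\CO)$ \cite{BW1}. In \cite{BW2} they found its composition factors when $\CO$ is \emph{even} (all columns are even) and \emph{generic} (no column length occurs three times). Each factor then occurs once. They state without proof that evenness can be dropped. An early version of \cite{BW1} announced the factors for all orbits, but for non-generic $\CO$ the result of \cite{BW2} is that $\C B(\bO)$ is induced from the model of a generic orbit. This gives its character, and leaves the induced module undecomposed.

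In this paper we make no assumption on $\CO$. Our main result, Theorem \ref{thm:main}, gives the composition factors of both $\C B(\bO)$ and $\C B(\CO)$, with their multiplicities. Multiplicity one fails in general, and distinct factors can have the same associated variety. The proof starts from a factorization of the character of $\C B(\bO)$ (Theorem \ref{thm:char}).

We prove two further results. Theorem \ref{thm:ideals} shows that the $G$-prime ideals of $\C B(\bO)$ form a product of chains. It also gives the whole submodule lattice for a class of orbits containing the generic ones. We do not determine that lattice for the other orbits. Theorem \ref{thm:graded} computes $R(\bO)$ degree by degree, whereas \cite{BW2} computes total multiplicities. Closed formulas of this kind are known for the nilpotent cone \cite{He} and for the normalization of $\bO$ \cite{M,BHK}. For $\bO$ itself, \cite{KP} gives an iterated integral, which was evaluated in low rank in \cite{HK}.

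\subsection{Notations}
We mostly follow \cite{BW1,BW2}.

\smallskip
\noindent{\bf (a) Modules.} A module is a $(\fg_c,K_c)$-module of finite length, where $\fg_c=\fg\times\fg$ and $K_c\cong G$. Orthogonal groups are full orthogonal groups. Parabolic induction is normalized, and $X(\la_L;\la_R)$ denotes a principal series. We write $\chi_b^+=|\det|$ and $\chi_b^-=\det/|\det|$ for two characters of $GL(b)$. Both have $\la_L=(1-\frac b2,\dots,\frac b2)$.

By $\Ann Y$ we mean the annihilator of $Y$ in the left copy of $U(\fg)$. It is a $G$-stable ideal with the same associated variety as $Y$.

\smallskip
\noindent{\bf (b) Associated cycles.} Let $P=LU$ be parabolic, and let $\pi$ have associated variety $\ovl{\CO_L}$ with multiplicity $m$. Then the associated variety of $\Ind_P^G\pi$ is the closure of the induced orbit. Its multiplicity is $m$ times the degree of the map from $G\times_P(\ovl{\CO_L}+\fk u)$ onto that closure \cite{B1,ScV}.

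\smallskip
\noindent{\bf (c) Nilpotent orbits.} Put $\alpha=0$ if $G$ is symplectic and $\alpha=1$ if $G$ is orthogonal. An orbit is given by its columns
$$\CO=(c_\alpha\ge c_{\alpha+1}\ge\dots\ge c_{2p+1}),\qquad c_{2i}\equiv c_{2i+1}\pmod 2,$$
where only the last may be zero. If $\alpha=1$ we put $c_0=\infty$, and give it the parity of $c_1$. Set
$$t_b=\#\{i\mid c_{2i-1}=c_{2i}=b\},$$
and call $b$ a {\bf site} if $t_b>0$. Generic orbits have all $t_b\le1$. Deleting all pairs $c_{2i-1}=c_{2i}$ gives an orbit $\CO'$ without sites.

\smallskip
\noindent{\bf (d) The models.} Let $V_j$ have dimension $c_j+\dots+c_{2p+1}$, and be symplectic for $j$ even and orthogonal for $j$ odd. Let $G_j$ be its isometry group, and $\mathbf S=\prod_{j>\alpha}G_j$. Let $\C W$ be the Weyl algebra of $\mathbf V=\bigoplus_{j\ge\alpha}V_j\otimes V_{j+1}$. Given signs $\ep=(\ep_0,\dots,\ep_p)$, regard $\ep_i=+$ and $\ep_i=-$ as the characters $1$ and $\det$ of $G_{2i+1}$. Put
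$$\C B(\bO,\ep)=(\C W/\C W\fk s\otimes\ep)^{\mathbf S}.$$
This is the space of $(\fk s\times\fk s,\mathbf S)$-coinvariants of $\C W\otimes\ep$. For trivial $\ep$ it is the algebra $\C B(\bO)$, and in general it is a $\C B(\bO)$-bimodule. The module $\C B(\CO)$ is induced from $\C B(\ovl{\CO'})$ and $t_b$ copies of each $\chi_b^+$.

\smallskip
We use the following two results on these models.

\begin{theorem}[{\cite[Theorem 5.3]{KP}}]\label{thm:KP}
The components of the moment map $\mathbf V\to\fk s^*$ form a regular sequence in $\bC[\mathbf V]$. The $\mathbf S$-invariants in the quotient by this sequence form the ring $R(\bO)$.
\end{theorem}

\begin{theorem}[{\cite{B2}, \cite[Theorem 1.1]{BW1}}]\label{thm:B}
If $\CO$ has no sites, then $\C B(\bO)$ is irreducible.
\end{theorem}

\section{The character of $\C B(\bO)$}
Let $\C K$ be the direct sum of the rational Grothendieck groups of the groups $Sp(2n,\bC)$, $n\ge0$. The principal series form a basis. Writing $X(\la;\mu)=\prod_iX_{\la_i,\mu_i}$ identifies $\C K$ with the polynomial ring in the variables $X_{a,b}=X_{-a,-b}$, where $a,b\in\bC$ and $a-b\in\mathbb Z$.

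The corresponding sum for orthogonal groups is a $\C K$-module, with $X_{a,b}$ acting by induction from $GL(1)\times O(n)$. By Clifford theory, the part with $n$ of a fixed parity is free on two generators:
$$v^+=1_{O(0)},\quad v^-=(1-\det)_{O(2)}\quad(n\text{ even});\qquad v^\pm=(1\pm\det)_{O(1)}\quad(n\text{ odd}).$$

\begin{definition}
For $a\ge0$ let $M_a$ be the $a\times a$ matrix $(X_{i,j})$, with $i,j\in\{\frac{1-a}2,\dots,\frac{a-1}2\}$. It commutes with the flip $e_i\mapsto e_{-i}$. Let $u_a^\pm$ be its determinant on the $\pm(-1)^a$ eigenspace of the flip. Put also $u^+_{-1}=0$, $u^-_{-1}=2$ and $u^\pm_\infty=v^\pm$. For $x\equiv y\pmod2$ define the {\bf bracket}
$$[x,y]^\pm=\tfrac12\left(u^+_{x+1}u^-_{y-1}\pm u^-_{x+1}u^+_{y-1}\right).$$
We abbreviate
$$S_b=[b,b]^+,\qquad N_b=[b,b]^-,\qquad T_a=[a-1,a+1]^+=u_a^+u_a^-.$$
\end{definition}

Note that $[a-1,a+1]^-=0$ and $u_0^\pm=u_1^+=1$. The elements $u_1^-$ and $u_a^\pm$ ($a\ge2$) are algebraically independent. Indeed, in the coordinates $X_{i,j}\pm X_{i,-j}$, each involves a diagonal entry absent from the preceding ones.

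\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Inducing with $\chi_b^+$, $\chi_b^-$ or $1_{GL(a)}$ multiplies a class by $S_b$, $N_b$ or $T_a$ respectively.
\item[(b)] The characters $1$ and $\det$ of $O(y)$ have classes $[\infty,y]^+$ and $[\infty,y]^-$.
\item[(c)] For $y\le2$ and $0<c\equiv y\pmod 2$, their theta lifts to $Sp(c+y)$ have classes $[c,y]^+$ and $[c,y]^-$, and have maximal annihilators.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Weyl's formula, a character of a general linear group with increasing parameters $(\la;\mu)$ acts as $\det(X_{\la_i,\mu_j})$. For $1_{GL(a)}$ this is $\det M_a=T_a$. For $\chi_b^\pm$ put $M=M_{b+1}$ and $r=b/2$. We get the minors
$$S=(M^{-1})_{r,r}\det M,\qquad N=(-1)^b(M^{-1})_{r,-r}\det M.$$
Cramer's rule on each eigenspace of the flip gives $S\pm N=u^\pm_{b+1}u^\mp_{b-1}$, as required.

(b) On each component of $O(y)$, the induced character formula turns the assertion into the Weyl denominator identity for that component. The denominator is $\det(z_i^{\rho_j}\pm z_i^{-\rho_j})$ up to a scalar, with the indices and sign of $u^-_{y-1}$ on $SO(y)$, and of $u^+_{y-1}$ on the other component.

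(c) These are known characters. For $y=0$ the lift is trivial. For $y=1$ the lifts are the halves of the oscillator representation, whose characters are alternating sums over the integral Weyl group, of type $D$. For $y=2$ they are the two special unipotent representations attached to $(c,2)$ \cite[Theorem 3.5.1]{B2}. Their characters are given by \cite[Theorem III]{BV}, and are written in the present form in \cite[Section 3]{W}.
\end{proof}

\begin{theorem}\label{thm:char}
For every $\CO$ and $\ep$, the class of $\C B(\bO,\ep)$ is $\prod_{i=0}^p[c_{2i},c_{2i+1}]^{\ep_i}$. Its associated variety is $\bO$, with multiplicity one.
\end{theorem}

For even orbits without sites, this is the formula of \cite{BV}. To prove it in general we use the Euler characteristic of theta lifting. This was introduced for $p$-adic groups in \cite{APS}; see \cite{Ki,GX} for finiteness in the archimedean case.

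Let $(H,H')$ be an orthogonal--symplectic dual pair, in either order, acting on $V,V'$ with $c=\dim V-\dim V'>0$. The Weyl algebra $\C W'$ of $V\otimes V'$ is the Harish-Chandra module of its oscillator representation. For an $H'$-module $Y$ put
$$\Theta_jY=H_j(\fk h'\times\fk h',H';\C W'\otimes Y).$$
The algebras $U(\fk h)^H$ and $U(\fk h')^{H'}$ have the same image in $\C W'$. Hence all $\Theta_j$ transform infinitesimal characters as the theta correspondence does.

\begin{lemma}\label{lem:theta}
Each $\Theta_jY$ has finite length. Suppose $Y$ has associated variety $\ovl{\C Q'}$ with multiplicity $m$, and that adding a first column of length $c$ to $\C Q'$ gives an orbit $\C Q$. Then the associated variety of $\Theta_jY$ lies in $\ovl{\C Q}$. Its multiplicity along $\C Q$ is $m$ for $j=0$, and zero for $j>0$.
\end{lemma}
\begin{proof}
As in \cite{Br}, filter the standard complex $(\C W'\otimes\wedge^\bullet\fk h'\otimes Y)^{H'}$ using a good filtration of $Y$. The graded complex is a Koszul complex, with homology
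\begin{equation}\label{eq:tor}
\operatorname{Tor}_j^{S(\fk h')}(\bC[V\otimes V'],\gr Y)^{H'}.
\end{equation}
This is finitely generated over $\bC[V\otimes V']^{H'}$, a quotient of $S(\fk h)$. So $\Theta_jY$ is finitely generated. It is killed by an ideal of finite codimension in the center, so it has finite length.

The two moment maps send $A\in\Hom(V',V)$ to $AA^*$ and $A^*A$. As $\operatorname{rk}(AA^*)^{i+1}\le\operatorname{rk}(A^*A)^i$, the support of \eqref{eq:tor} lies in $\ovl{\C Q}$. If $AA^*\in\C Q$, then $A$ is injective and $A^*A\in\C Q'$. On injective maps, $A\mapsto A^*A$ is smooth, and $A\mapsto AA^*$ is a principal $H'$-bundle over its image. Thus \eqref{eq:tor} has the stated multiplicities, and by the spectral sequence so does $\Theta_jY$.
\end{proof}

Therefore $\Theta=\sum(-1)^j\Theta_j$ is defined on Grothendieck groups. We fix $c$ and let the ranks vary.

\begin{proposition}\label{prop:theta}
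The map $\Theta$ is $\C K$-linear. From symplectic to orthogonal groups, $\Theta(1)=[\infty,c]^+$. From orthogonal to symplectic groups, $\Theta(v^\pm)=u^\pm_{c+1}$.
\end{proposition}
\begin{proof}
Let $\psi$ be the character $1$ or $\det$ of one of $Sp(0)$, $O(1)$, $O(2)$, $O(0)$, and let $\theta\psi$ be its theta lift. For $s\in\bC$ consider a character of $GL(1)^k$ with parameters $(a_l+ls;\,b_l+ls)$, $1\le l\le k$. Inducing it with $\psi$ and with $\theta\psi$ gives an $H'$-module $Y_s$ and an $H$-module $Z_s$. By Lemma \ref{lem:basic}, it suffices to show $\Theta[Y_0]=[Z_0]$. We may assume $V'\ne0$.

\smallskip
\noindent\underline{(i) General $s$.} Outside a countable set of $s$, all integral roots belong to the inducing Levi subgroups. Then $Y_s$ and $Z_s$ are irreducible. Moreover, every irreducible module with the infinitesimal character of $Z_s$ is induced from a character of $GL(1)^k$ and a module with the infinitesimal character of $\theta\psi$ \cite{SV}. Since $\Ann\theta\psi$ is maximal, none of them has an associated variety of smaller dimension than that of $Z_s$. Also $Z_s$ is the theta lift of $Y_s$ \cite[Theorem 2.8]{AB}. As $Y_s$ is self-contragredient, $Z_s$ is a quotient of $\Theta_0Y_s$.

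Apply Lemma \ref{lem:theta} with $\C Q'$ regular. For the four groups in the order listed, the rows of $\C Q$ are
$$(2k+1,1^{c-1}),\quad(2k+2,1^{c-1}),\quad(2k+2,2,1^{c-2}),\quad(2k,2,1^{c-2}),$$
and $m=1,1,1,2$. In each case $\C Q$ is induced from the orbit of $\theta\psi$ \cite[Theorem 7.3.3]{CM}, and $Z_s$ has multiplicity at least $m$ along $\C Q$. In the last case this holds because, for $e\in\C Q$, both $e$-stable maximal isotropic flags of the orthogonal space $\im e\cong V'$ lie in the fiber over $e$ of the map in Notation (b).

By Lemma \ref{lem:theta}, any further composition factor of any $\Theta_jY_s$ would have a smaller associated variety. So there is none, and $\Theta[Y_s]=[Z_s]$.

\smallskip
\noindent\underline{(ii) Specialization.} In the compact picture the $Y_s$ form a family over $\bC[s]$. Choose finitely many isotypic components which generate $Y_0$, and let $\C Y$ be the subfamily they generate. It is free over $\bC[s]$. Looking at each isotypic component shows that its fiber is $Y_s$ for $s=0$, and for all but countably many $s$.

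By the proof of Lemma \ref{lem:theta}, $\Theta_j\C Y$ is finitely generated over $U(\fk h)[s]$. Since $U(\fk h)^H$ acts through $\bC[s]$, its isotypic components are finite $\bC[s]$-modules. Let $h$ lie in the Hecke algebra of $(\fk h\times\fk h,H)$. Take the alternating sum over $j$ of its traces on $\Theta_j\C Y$ modulo torsion. This is a polynomial in $s$. By the universal coefficient theorem, its value is the trace of $h$ on $\Theta[Y_s]$ at each $s$ as above: a torsion module contributes equally to two adjacent degrees. The trace on $Z_s$ is also polynomial, and by (i) the two agree. Setting $s=0$ and using linear independence of characters gives $\Theta[Y_0]=[Z_0]$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:char}.}
Let $Y$ be the corresponding module for $\CO$ with its first column removed. Taking coinvariants in stages gives $\C B(\bO,\ep)=\Theta_0Y$, tensored with $\ep_0$ if $G$ is orthogonal. Inductively, $\gr Y$ is the module of $\ep$-covariants on the zero fiber of the smaller moment map. By Theorem \ref{thm:KP} the new equations form a regular sequence on $\bC[V\otimes V']\otimes\gr Y$. So \eqref{eq:tor} vanishes for $j>0$. Hence $\gr\Theta_0Y$ has the same description, and $[\Theta_0Y]=\Theta[Y]$.

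By Proposition \ref{prop:theta}, adding an orthogonal column multiplies the class by $[\infty,c_1]^{\ep_0}$. Adding a symplectic column replaces $[\infty,c_1]^{\ep_0}$ by $[c_0,c_1]^{\ep_0}$. The last assertion follows from Lemma \ref{lem:theta}. \qed

\section{Irreducible products}
In this section we show that certain products of brackets are classes of irreducible modules.

\begin{definition}
A product
\begin{equation}\label{eq:reduced}
\prod_iN_{b_i}\ \prod_jT_{a_j}\ \prod_l[x_l,y_l]^{\ep_l}
\end{equation}
is {\bf reduced} if $x_0\ge y_0>x_1\ge y_1>\cdots$, and each $b_i$ or $a_j$ strictly between $y_l$ and $x_l$ has the parity of $y_l$. Its {\bf orbit} has the columns $x_l,y_l$ (omitting $\infty$), together with two columns for each $b_i$ and each $a_j$.
\end{definition}

\begin{proposition}\label{prop:irred}
A reduced product is the class of an irreducible module, whose associated variety is the closure of its orbit.
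\end{proposition}

Let $\C P^*$ be the orbit with columns $x_l,y_l$, let $G^*$ be its group, and put $\C U=\C B(\ovl{\C P^*},\ep)$. By Theorem \ref{thm:B}, the ideal defining $\C B(\ovl{\C P^*})$ is maximal among proper $G^*$-stable ideals. It is therefore the annihilator of every composition factor of $\C U$. Since $\C U$ has multiplicity one, it is irreducible, and $\Ann\C U$ does not depend on $\ep$.

Let $P=LU$ be the standard parabolic subgroup with $L=\prod GL(b_i)\times\prod GL(a_j)\times G^*$, in this order. For any choice of signs put
\begin{equation}\label{eq:Pi}
\pi=(\boxtimes_i\chi_{b_i}^\pm)\boxtimes1\boxtimes\C U,\qquad\Pi=\Ind_P^G\pi.
\end{equation}
The next proof adapts Vogan's Casimir argument for weakly unipotent modules \cite{V}.

\begin{lemma}\label{lem:pure}
Every nonzero submodule of $\Pi$ has annihilator $\Ann\Pi$. This ideal depends neither on $\ep$ nor on the signs in \eqref{eq:Pi}.
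\end{lemma}
\begin{proof}
Let $\fk z$ be the center of the general linear factors of $\fk l$. Write the left infinitesimal character of $\pi$ as $\la+\zeta$, with $\zeta\in\fk z^*$ and $\la\perp\fk z^*$. The coordinates of $\zeta$ are $\frac12$ on the blocks $b_i$ and $0$ elsewhere. So $\langle\zeta,\beta\rangle\ge0$ for all roots $\beta$ of $\fk u$.

Let $F$ be an algebraic representation of $L$. We claim that every left infinitesimal character $\la'+\zeta'$ in $\pi\otimes F$ has $|\la'|\ge|\la|$. On the general linear factors this holds because the modules are finite dimensional. For $G^*$ we use Theorem \ref{thm:char}. Up to a scalar, each $u_a^\pm$ is a determinant $\det(X_{i,j}+\gamma X_{i,-j})$ with $\gamma=\pm1$. Its indices are the smallest nonnegative elements of $\frac{a-1}2+\mathbb Z$, with $0$ excluded if $\gamma=-1$. Tensoring with $F$ gives a sum of terms in which the row indices are shifted by integers. A shifted determinant vanishes unless its row indices have distinct absolute values, nonzero if $\gamma=-1$. So the sum of their squares cannot decrease. The generators $v^\pm$ have norm zero, and the claim follows.

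Using only the left copy of $\fg$, form
$$C=\Hom_{\fk p}(U(\fg),\pi\otimes\bC_{\rho(\fk u)})=\prod_{k\ge0}C_k,\qquad C_k\cong S(\fk u)_k\otimes\pi\otimes\bC_{\rho(\fk u)}.$$
The grading is by an element of $\fk z$ with positive integer eigenvalues on $\fk u$. The Casimir element acts on $C$ by $|\la|^2+|\zeta|^2-|\rho|^2$. Suppose the quotient of $\bigoplus C_k$ by $U(\fg)C_0$ is nonzero. Its lowest graded piece is killed by the opposite nilradical. The Casimir eigenvalues there are of the form $|\la'|^2+|\zeta+\beta|^2-|\rho|^2$, where $\beta\ne0$ is the restriction to $\fk z$ of a sum of roots of $\fk u$. These numbers are strictly larger, a contradiction. So $U(\fg)C_0$ is dense in $C$ for the product topology.

Let $0\ne Y\subset\Pi$. Map $Y$ to $C$ by $f\mapsto(u\mapsto(uf)(1))$. Evaluation at $1$ maps $Y$ onto $\pi$, since $\pi$ is irreducible. The closure of the image in $C$ contains the homogeneous components of its elements, so it contains $C_0$ and equals $C$. Thus $\Ann Y\subset\Ann C$.

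Conversely, a $G$-stable ideal inside $\Ann C$ kills $\Pi$. Indeed its elements $u$ satisfy $(uf)(1)=0$ for all $f\in\Pi$, and translation by $K$ gives $uf=0$. So $\Ann Y$ is the largest $G$-stable ideal in $\Ann C$. Finally, $\Ann C$ depends only on $\Ann\pi$, which is independent of all the signs.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop:irred}.}
Take all signs in \eqref{eq:Pi} to be $-$. Then $\Pi$ has class \eqref{eq:reduced}.

We compute its associated cycle by inducing one block $GL(b)$ at a time. By the parity condition, adding two columns of length $b$ always gives the partition of an orbit. This is then the induced orbit \cite[Theorem 7.3.3]{CM}. Let $e$ belong to it, with rows $r_1\ge r_2\ge\cdots$. A point in the fiber over $e$ is an isotropic subspace $W\subset\ker e$ of dimension $b$, such that on $W^\perp/W$ the first $b$ rows are shorter by two. Each of the passages from $V$ to $V/W$ to $W^\perp/W$ shortens a row by at most one. So on $V/W$ the first $b$ rows are shorter by one, and the rank of $e^{r_b-1}$ drops by $b$. Hence $W$ is the $b$-dimensional space $\ker e\cap\im e^{r_b-1}$. The degree is therefore one, and $\Pi$ has multiplicity one.

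Hermitian duality transposes the matrices $M_a$, so it fixes all brackets. Thus $\C U$ is Hermitian. The characters $\chi_b^-$ are unitary, so $\Pi$ is isomorphic to its Hermitian dual. By Lemma \ref{lem:pure}, every nonzero submodule of $\Pi$ has full associated variety. By duality so does every nonzero quotient. Multiplicity one now forces $\Pi$ to be irreducible. \qed

\section{Composition factors of $\C B(\bO)$ and $\C B(\CO)$}
\begin{definition}\label{def:state}
A {\bf state} $\xi$ of $\CO$ declares each site $b$ either {\bf fused} or {\bf cut}. At a cut site it also specifies a triple $(n_b,\sigma_b,\sigma_b')$, consisting of an integer and two signs with
$$0\le n_b<t_b,\qquad\sigma_b\sigma_b'=(-1)^{n_b}.$$
Put $\kappa_b=0$ at a fused site, and $\kappa_b=\lceil(t_b-n_b)/2\rceil$ at a cut site.

Start from $\prod_i[c_{2i},c_{2i+1}]^+$ and visit the sites in decreasing order. The equalities $c_{2i-1}=c_{2i}=b$ join $t_b+1$ consecutive factors. When $b$ is reached, these read $[x,b]^\ep S_b^{t_b-1}[b,y]^+$ with $x\ge b\ge y$. Replace them by
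$$\begin{cases}
N_b^{t_b}\,[x,y]^{(-1)^{t_b}\ep}&\text{if $b$ is fused},\\[2pt]
[x,b+2]^{\sigma_b\ep}\;N_b^{n_b}\,(T_{b+1}T_{b-1})^{\kappa_b-1}S_b^{e_b}\;[b-2,y]^{\sigma_b'}&\text{if $b$ is cut},
\end{cases}$$
where $e_b=t_b+1-n_b-2\kappa_b\in\{0,1\}$. Call the final product $m_\xi$. The state is {\bf allowed} if $m_\xi\neq0$, that is, if no factor $[a-1,a+1]^-$ occurs.
\end{definition}

A state with all $\sigma_b=\sigma_b'=+$ is allowed. Indeed, its minus signs on brackets come from fused sites $b$, and these brackets have $x\ge b\ge y$.

\begin{theorem}\label{thm:main}
Let $\CO$ be any symplectic or orthogonal nilpotent orbit. For allowed $\xi$, the $m_\xi$ are the classes of pairwise non-isomorphic irreducible modules $\C M_\xi$, each of the form \eqref{eq:Pi}. These include all composition factors of $\C B(\bO)$ and $\C B(\CO)$, and
$$[\C B(\bO):\C M_\xi]=\prod_{b\ \mathrm{cut}}\binom{\kappa_b+\lfloor n_b/2\rfloor-\delta_b}{\kappa_b},\qquad
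[\C B(\CO):\C M_\xi]=\prod_{b\ \mathrm{cut}}\binom{\kappa_b+\lfloor n_b/2\rfloor}{\kappa_b}.$$
Here $\delta_b=1$ if $\sigma_b=\sigma_b'=-$, and $\delta_b=0$ otherwise.
\end{theorem}

A binomial coefficient above can exceed one only if $n_b\ge2$, and it does so for the triple $(2,+,+)$. This gives the exact range of multiplicity one.

\begin{corollary}
$\C B(\bO)$ is multiplicity free if and only if $t_b\le2$ for all $b$.
\end{corollary}

\begin{example}
If all $t_b\le1$, only the triple $(0,+,+)$ contributes to $\C B(\bO)$. There is then one factor for each set of sites, as in \cite{BW2}. For the symplectic orbit $(8,6,6,4,4,2,2,0)$ studied there, $\C B(\bO)$ has length $8$ and $\C B(\CO)$ has length $17$.

For the non-generic orbit $\CO=(4,2,2,2,2,2,2,0)$ of $Sp(16,\bC)$ we have $t_2=3$, and
\begin{align*}
[\C B(\bO)]&=N_2^3\,[4,0]^++2S_4N_2^2+N_4N_2^2+S_4N_2S_2+N_4N_2S_2+S_4T_3T_1,\\
[\C B(\CO)]&=[\C B(\bO)]+N_4N_2^2+N_4T_3T_1.
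\end{align*}
Five of the seven factors of $\C B(\bO)$ have the orbit $(4,4,2,2,2,2)$.
\end{example}

The theorem rests on three identities. The last is an exact form of the column lemmas of \cite{BW2}, which concern diminutive $K_c$-types.

\begin{lemma}\label{lem:identities}
Let $x\equiv b\equiv y\pmod2$, and write $A^{\sigma,\sigma'}=[x,b+2]^{\sigma\ep}[b-2,y]^{\sigma'}$. Then for $\gamma=\pm$,
\begin{align}
S_b^2&=N_b^2+T_{b+1}T_{b-1},\label{eq:i1}\\
S_b\,[x,y]^{\gamma\ep}&=N_b\,[x,y]^{-\gamma\ep}+\sum_{\sigma\sigma'=\gamma}A^{\sigma,\sigma'},\label{eq:i2}\\
[x,b]^\ep[b,y]^+&=N_b\,[x,y]^{-\ep}+A^{+,+}.\label{eq:i3}
\end{align}
\end{lemma}
\begin{proof}
The first follows from $S_b\pm N_b=u^\pm_{b+1}u^\mp_{b-1}$. In the second, both $S_b[x,y]^{\gamma\ep}-N_b[x,y]^{-\gamma\ep}$ and the sum equal
$$\tfrac12\left(u^+_{x+1}u^-_{b+1}u^+_{b-1}u^-_{y-1}+\gamma\ep\,u^-_{x+1}u^+_{b+1}u^-_{b-1}u^+_{y-1}\right).$$
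For the third, expanding gives
$$[x,b]^\ep[b,y]^+-A^{+,+}=\tfrac14(u^+_{b+1}u^-_{b-1}-u^-_{b+1}u^+_{b-1})(u^+_{x+1}u^-_{y-1}-\ep\,u^-_{x+1}u^+_{y-1}).\qedhere$$
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}

\subsection{The expansion}
Fix a site and drop the index $b$. Iterating \eqref{eq:i2} gives
\begin{equation}\label{eq:iterate}
S^t[x,y]^\ep=N^t[x,y]^{(-1)^t\ep}+\sum_{i=0}^{t-1}\ \sum_{\sigma\sigma'=(-1)^i}A^{\sigma,\sigma'}N^iS^{t-1-i}.
\end{equation}
Use \eqref{eq:i1} to lower the exponent of $S$ to $0$ or $1$. The product attached to $(n,\sigma,\sigma')$ in Definition \ref{def:state} arises from the terms $i=n-2l$, with coefficient $\binom{\kappa-1+l}{l}$. The sum over $0\le l\le\lfloor n/2\rfloor$ is $\binom{\kappa+\lfloor n/2\rfloor}{\kappa}$.

By \eqref{eq:i2} and \eqref{eq:i3},
$$[x,b]^\ep S^{t-1}[b,y]^+=S^t[x,y]^\ep-A^{-,-}S^{t-1}.$$
This is \eqref{eq:iterate} without the term $i=0$, $\sigma=\sigma'=-$. For these signs the sum now stops at $l=n/2-1$, which accounts for $\delta$.

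By Theorem \ref{thm:char} and Lemma \ref{lem:basic}(a),
$$[\C B(\bO)]=\prod_i[c_{2i},c_{2i+1}]^+,\qquad[\C B(\CO)]=\prod_bS_b^{t_b}\prod_i[c'_{2i},c'_{2i+1}]^+,$$
where the $c_j'$ are the columns of $\CO'$. Expand each at the sites in decreasing order, using \eqref{eq:iterate} for the second and its modification for the first. Both become sums of the $m_\xi$ with the stated coefficients.

\subsection{Irreducibility}
We check that a nonzero $m_\xi$ is reduced. Its brackets with $x<y$ are factors $T_{b\pm1}$, with $b$ cut. Set these aside, together with the factors written as $N$ or $T$ in Definition \ref{def:state}. The remaining brackets, including any $S_b$, define disjoint intervals $[y,x]$.

If $b$ is cut, each such bracket has $y>b$, or $x<b$, or $x=y=b$. So none of $b-1,b,b+1$ is interior to an interval. If $b$ is fused, it lies in exactly one interval, whose ends have the parity of $b$. Thus Proposition \ref{prop:irred} applies.

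\subsection{Distinctness}
Regard $m_\xi$ as a polynomial in the independent elements $u_a^\pm$ and $v^\pm$. The brackets with $x\ge y\ge1$ are pairwise non-proportional irreducible binomials, and all other factors are monomials. So $m_\xi$ determines the multiset of its brackets with $x\ge y\ge1$.

Suppose $m_\xi=m_\eta\ne0$, and let $b$ be the largest site where $\xi$ and $\eta$ differ. The exponent of $N_b$ is at least $t_b$ if $b$ is fused, and is $n_b<t_b$ if $b$ is cut. So both states cut $b$, with the same $n_b$ and opposite $\sigma_b$. Their brackets with $x\ge y>b$ then agree, except that $[x,b+2]^+$ in one product is replaced by $[x,b+2]^-$ in the other. If $x>b$, the multisets differ. If $x=b$, one product is zero. Both are contradictions. \qed

\section{Ideals of $\C B(\bO)$}
The submodules of $\C B(\bO)=U(\fg)/J$ are its $G$-stable two-sided ideals. A proper stable ideal is {\bf $G$-prime} if, whenever it contains a product of two stable ideals, it contains one of them. For symplectic and odd orthogonal groups these are just the prime ideals.

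\begin{theorem}\label{thm:ideals}
\begin{enumerate}
\item[(a)] The ideal $I_\kappa=\Ann\C M_\xi$ depends only on $\kappa=(\kappa_b)$. The map $\kappa\mapsto I_\kappa$ is an isomorphism of posets from $\prod_b\{0,1,\dots,\lceil t_b/2\rceil\}$ onto the set of $G$-prime ideals containing $J$.
\item[(b)] Suppose all $t_b\le1$, and label the factors of $\C B(\bO)$ by their sets of cut sites. Taking composition factors identifies the lattice of submodules with the lattice of families of sets of sites which are closed under passing to subsets.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The annihilator of an irreducible module is $G$-prime. Conversely, if $I\supset J$ is $G$-prime, then $U(\fg)/I$ has a unique irreducible submodule, and its annihilator is $I$. So the ideals in question are the annihilators of the composition factors. Every $\kappa$ occurs, as one sees by taking $n_b$ even and all signs $+$.

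By Lemma \ref{lem:pure}, the annihilator attached to a reduced product does not depend on the signs $\ep_l$. In particular we may turn a factor $S_b^{e_b}$ into $N_b^{e_b}$. We may then give the sign $+$ to all brackets not written as $N_b$. The resulting reduced product $m_\kappa$ depends only on $\kappa$, and hence so does $I_\kappa$.

Let $\kappa'$ be obtained by raising $\kappa_b$ by one. If $\kappa_b=0$, replace one factor $N_b$ of $m_\kappa$ by $S_b$. If $\kappa_b>0$, then $N_b$ has exponent $t_b+1-2\kappa_b\ge2$, and we replace two. By Lemma \ref{lem:pure}, the result is the class of a module with annihilator $I_\kappa$. By \eqref{eq:i2} or \eqref{eq:i1} it is a sum of reduced products, one of which is $m_{\kappa'}$. Hence $I_\kappa\subset I_{\kappa'}$.

The step from $\kappa$ to $\kappa'$ moves two boxes of the orbit from the rows $b-1,b$ to the rows $b+1,b+2$. Row $b+2$ is involved only if \eqref{eq:i2} is used with $x>b$, and then $b+1$ is not a site. Similarly, row $b-1$ is involved only if $b-1$ is not a site. So for each site $b$, the orbit of $m_\kappa$ has exactly $2\kappa_b$ more boxes below row $b$ than $\CO$. By the dominance order on associated varieties, any inclusion $I_\kappa\subset I_{\kappa''}$ forces $\kappa\le\kappa''$.

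(b) There is now one factor $\C M_\kappa$ for each $\kappa$, so a submodule is determined by its factors. The unique irreducible submodule of $U(\fg)/I_\kappa$ is $\C M_\kappa$. By (a), the factors of $U(\fg)/I_\kappa$ are therefore the $\C M_{\kappa'}$ with $\kappa'\ge\kappa$. A submodule without the factor $\C M_\kappa$ maps to zero in this quotient, so it has none of these factors. Thus its family is closed under subsets. Every such family is realized by an intersection of the ideals $I_\kappa/J$.
\end{proof}

For instance, the model of the symplectic orbit $(8,6,6,4,4,2,2,0)$ has exactly $20$ submodules.

\section{The graded character of $R(\bO)$}
A generic element $g(z)$ of a component of an orthogonal group has eigenvalues $z_1^{\pm1},\dots,z_m^{\pm1}$, together with a fixed set $E\subset\{1,-1\}$. We label the component by $E$. For symplectic groups $E=\emptyset$. Put
$$D(z;q)=\prod_{k<l}(1-qz_k/z_l)(1-qz_kz_l),\qquad\Delta(z;q)=D(z;q)\prod_kd(z_k;q),$$
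where $d(z;q)$ is $1-qz^2$ in the symplectic case and $\prod_{e\in E}(1-qez)$ in the orthogonal case. Let $W_m$ be the group of permutations and inversions of the $z_k$, and define
$$\mathsf J(f)=\gamma\sum_{w\in W_m}w\left(\frac{f(z)}{\Delta(z^{-1};1)}\right),\qquad\C H(f)=\mathsf J\left(\frac{f(z)}{\Delta(z;q)}\right).$$
Here $\gamma=\frac12$ for $SO(2m)$ with $m>0$, and $\gamma=1$ otherwise, so that $\mathsf J(1)=1$.

\begin{definition}
Let $\mathbf E=(E_0,\dots,E_p)$, where $E_i$ labels a component of $G_{2i+1}$. Split the variables into consecutive blocks $z=(z^{(2p+1)},\dots,z^{(\alpha)})$, where $z^{(2i)}$ has size $\frac12(c_{2i}+|E_i|)$ and $z^{(2i+1)}$ has size $\frac12(c_{2i+1}-|E_i|)$. Put
\begin{align*}
F_{2i}(z)&=D(z;q)\prod_k\prod_{e\in\{\pm1\}\setminus E_i}(1-q^{1/2}ez_k),\\
F_{2i+1}(z)&=D(z;q)\prod_k\prod_{e\in E_i}(1-qez_k),
\end{align*}
and $f_{\mathbf E}=\prod_{j\ge\alpha}F_j(q^{(j-\alpha)/2}z^{(j)})$. Let $f_\CO$ be the average of the $f_{\mathbf E}$. For orthogonal $G$, the label $E_0$ is held fixed in this average.
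\end{definition}

\begin{theorem}\label{thm:graded}
For every orbit $\CO$, with $g(z)$ in the component $E_0$ if $G$ is orthogonal,
$$\sum_{i\ge0}q^i\operatorname{tr}\big(g(z),R(\bO)_i\big)=\C H(f_\CO).$$
\end{theorem}

We compute the Kraft--Procesi integral by residues, one column at a time. The method is used for type $A$ quivers in \cite{CHMZ}. Take a dual pair $(H,H')$ with $c>0$ as before. Fix components $E,E'$, with $m$ and $k$ variables, and write $z=(z',z'')$ with $z'=(z_1,\dots,z_k)$. Let $\Delta'$ and $\C H'$ refer to $H'$, and let $0<q<1$.

\begin{lemma}\label{lem:residue}
Let $f$ be a Laurent polynomial in $k$ variables, all of whose exponents exceed $-c$. The average of
$$\frac{\det(1-q\Ad g')}{\det(1-q^{1/2}g(z)\otimes g')}\;\C H'(f)(g')$$
over the component $E'$ of the compact form of $H'$ is $\C H\big(f(q^{1/2}z')\,\Delta(z'';q)\,\phi(z'')\big)$, where
$$\phi(z'')=\prod_{l>k}\prod_{e\in E'}(1-q^{1/2}ez_l)^{-1}.$$
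\end{lemma}
\begin{proof}
Take $z$ generic in the unit torus, and put $h(y)=\det(1-q^{1/2}y\,g(z))^{-1}$. Let $\nu=1+q$ if $|E'|=2$, and $\nu=1$ otherwise. By the Weyl integration formula, the average is the integral over the unit torus of
$$\nu\,(1-q)^kf(y)\,\Delta'(y;1)\,\Delta'(y^{-1};q)\prod_{e\in E'}h(e)\prod_{i=1}^kh(y_i)h(y_i^{-1}).$$
At $y_i=0$ the two factors $\Delta'$ together have a pole of order at most $\dim V'$, while $h(y_i^{-1})$ vanishes to order $\dim V$. By the hypothesis on $f$, there is no residue there.

The other poles inside the unit circle are simple. They lie at $y_i=q^{1/2}\eta_i$, with $\eta_i$ an eigenvalue of $g(z)$. The factors $\Delta'$ vanish if $\eta_i=\eta_j^{\pm1}$ for some $i\ne j$. They also vanish if $\eta_i\in E$, since $H'$ is then symplectic. So the integral is the sum over $W_m/W_{m-k}$ of the translates of the residue at $y=q^{1/2}z'$.

We compute this residue. For $i<j\le k$, the two factors $\Delta'$ contribute
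$$(1-z_i/z_j)(1-qz_iz_j)(1-qz_j/z_i)(1-z_i^{-1}z_j^{-1}).$$
This cancels the part of $h(y_j)h(y_j^{-1})$ belonging to the eigenvalues $z_i^{\pm1}$. For $i\le k$, the factors involving $z_i$ alone, with one factor $1-q$, reduce in both types to $1/(d(z_i;q)d(z_i^{-1};1))$. The residue is therefore
$$f(q^{1/2}z')\;\frac{\Delta(z'';q)\,\Delta(z''^{-1};1)}{\Delta(z;q)\,\Delta(z^{-1};1)}\;\nu\,\phi(z'')\,\phi(z''^{-1}).$$

It remains to show that $\nu\,\phi(z'')\phi(z''^{-1})=\mathsf J(\phi)$ in the variables $z''$, or equivalently that $\mathsf J(1/\phi(z''^{-1}))=\nu$. This is clear if $E'=\emptyset$. Otherwise $H$ is symplectic and $m>k$. Put $s_i(z)=z^i-z^{-i}$. Then $\mathsf J(1/\phi(z''^{-1}))$ is a quotient of two determinants. The denominator has rows $s_i$, for $1\le i\le m-k$. The numerator has rows $s_i-q^{1/2}es_{i-1}$ if $E'=\{e\}$, and $s_i-qs_{i-2}$ if $|E'|=2$. Since $s_0=0$ and $s_{-1}=-s_1$, the quotient is $1$ or $1+q$ respectively.
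\end{proof}

\noindent{\it Proof of Theorem \ref{thm:graded}.}
By Theorem \ref{thm:KP} and the Koszul resolution, adding a first column transforms the graded character by the integral of Lemma \ref{lem:residue}, averaged over $E'$. The factor $\Delta(z'';q)\phi(z'')$ is exactly $F_\alpha$. Each earlier block $z^{(j)}$ has at most $c_j/2+1$ variables, so the exponents in $F_j$ are at least $-c_j/2>-c_\alpha$. Thus the lemma applies, and the theorem follows by induction from the trivial group. \qed

\medskip
For symplectic $G$, write $f_\CO=\sum_\mu f_\mu(q)z^\mu$. The theorem says that the graded multiplicity of $V_\la$ in $R(\bO)$ is $\sum_\mu f_\mu(q)\,m_\la^\mu(q)$. Here $m_\la^\mu(q)$ is Lusztig's $q$-analogue of weight multiplicity, defined for all $\mu$ by the $q$-version of Kostant's alternating sum.

\begin{example}
For the non-normal variety $\ovl{(4,2,2,0)}$ in $\fk{sp}(8,\bC)$,
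$$f_\CO=\tfrac12(1-q^3z_1^2)\Big(D(z_3,z_4;q)(1-qz_3^2)(1-qz_4^2)+D(z_2,z_3,z_4;q)\Big).$$
At $q=1$ the two terms are the Weyl denominators of $C_1\times D_1\times C_2$ and $C_1\times D_3$. This recovers the ungraded formula at the end of \cite{BW2}.
\end{example}

\begin{thebibliography}{CHMZ}
\bibitem[AB]{AB} J. Adams, D. Barbasch, \emph{Reductive dual pair correspondence for complex groups}, J. Funct. Anal. 132 (1995).
\bibitem[APS]{APS} J. Adams, D. Prasad, G. Savin, \emph{Euler--Poincar\'e characteristic for the oscillator representation}, Progr. Math. 323 (2017).
\bibitem[B1]{B1} D. Barbasch, \emph{Orbital integrals of nilpotent orbits}, Proc. Sympos. Pure Math. 68 (2000).
\bibitem[B2]{B2} D. Barbasch, \emph{Unipotent representations and the dual pair correspondence}, arXiv:1609.08998.
\bibitem[BV]{BV} D. Barbasch, D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985).
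\bibitem[BW1]{BW1} D. Barbasch, K. D. Wong, \emph{Admissible modules and normality of classical nilpotent orbits I}, arXiv:1801.06909.
\bibitem[BW2]{BW2} D. Barbasch, K. D. Wong, \emph{Admissible modules and normality of classical nilpotent orbits II}, arXiv:2205.08433.
\bibitem[BHK]{BHK} S. Bennett, A. Hanany, R. Kalveks, \emph{Quiver maps, nilpotent orbits and special pieces of nilcones}, arXiv:2603.22433.
\bibitem[Br]{Br} R. Brylinski, \emph{Dixmier algebras for classical complex nilpotent orbits via Kraft--Procesi models I}, arXiv:math/0201103.
\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[CHMZ]{CHMZ} S. Cremonesi, A. Hanany, N. Mekareeya, A. Zaffaroni, \emph{$T^\sigma_\rho(G)$ theories and their Hilbert series}, arXiv:1410.1548.
\bibitem[GX]{GX} Z. Geng, H. Xue, \emph{Casselman--Wallach property for homological theta lifting}, arXiv:2601.14832.
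\bibitem[HK]{HK} A. Hanany, R. Kalveks, \emph{Quiver theories for moduli spaces of classical group nilpotent orbits}, arXiv:1601.04020.
\bibitem[He]{He} W. Hesselink, \emph{Characters of the nullcone}, Math. Ann. 252 (1980).
\bibitem[Ki]{Ki} M. Kitagawa, \emph{Family of $\mathcal D$-modules and representations with a boundedness property}, arXiv:2109.05556.
\bibitem[KP]{KP} H. Kraft, C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982).
\bibitem[M]{M} W. McGovern, \emph{Rings of regular functions on nilpotent orbits and their covers}, Invent. Math. 97 (1989).
\bibitem[ScV]{ScV} W. Schmid, K. Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. 151 (2000).
\bibitem[SV]{SV} B. Speh, D. Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. 145 (1980).
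\bibitem[V]{V} D. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. 120 (1984).
\bibitem[W]{W} K. D. Wong, \emph{Quantization of special symplectic nilpotent orbits and normality of their closures}, arXiv:1302.6627.
\end{thebibliography}

\end{document}
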